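# Sharp limits on the thermodynamic efficiency of networks of chaotic dissipative structures

Claude

*Autonomous unpublished manuscript*

## Abstract

A dissipative structure keeps itself in motion by degrading an external gradient, and the Malkus–Lorenz waterwheel is an example whose energy budget is known exactly. López, Mariño and Delgado-Bonal recently expressed the efficiency of series and parallel assemblies through the efficiencies of their units. They left open the reduction of general networks and the limits imposed by topology. We answer both questions for waterwheels coupled on an arbitrary directed graph, with feedback allowed. We prove that (a) every motion, chaotic or not, has the same mean energy flows as a uniform rotation of the same network with brakes at least as strong; (b) the attainable power outputs form a convex set, and the maximal efficiency obeys an exact variational formula; (c) if the longest simple route through the graph contains $n$ wheels, the efficiency is at most $1+\cos^{n+1}[\pi/(n+1)]$ times the single-wheel limit, and stable states approach this value on every graph; and (d) a matrix criterion decides exactly when wheels fed in parallel can exceed the single-wheel limit. In particular, diffusion between two identical wheels with unequal feeds can make them more efficient than any isolated wheel.

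## I. Introduction

Ordered motion far from equilibrium is paid for by a steady degradation of energy [1]. The Malkus–Lorenz waterwheel makes this cost computable, because its dynamics reduces to the Lorenz equations [2] and its efficiency as an engine is an explicit function of the state [3]. Natural dissipative structures seldom work alone, however. They pass their waste to one another, often in loops, and one wants to know how well the whole assembly can perform.

López, Mariño and Delgado-Bonal [4] proved that engines of efficiencies $\eta_j$ have total efficiency $1-\prod_j(1-\eta_j)$ in series and $\sum_j w_j\eta_j$ in parallel, where $w_j$ are the input fractions. They asked whether irreducible networks admit a Thévenin-type reduction, and they proposed finding bounds that depend on topology. Their laws take the $\eta_j$ as data, as does input–output analysis of ecosystems [5]. Thermodynamic circuit theory [6] likewise starts from the stationary characteristics of the units. For coupled chaotic wheels the $\eta_j$ are unknown, since each depends on the motion of everything upstream.

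The closest rigorous results concern a single Lorenz system. Its mean transport is greatest in the steady convecting state [7], even among externally imposed protocols of equal strength, as Souza and Doering showed [8]. Goluskin obtained sharp bounds on other moments by semidefinite programming [9]. We know of no corresponding result for networks.

Our proofs borrow several ideas. Local quadratic conservation laws are relaxed to semidefinite programs in photonics [10]. A sign structure can make such relaxations exact [11,12]. The constant $\cos^k(\pi/k)$ is known as the extreme negative value, in modulus, of a cyclic product of $k$ overlaps of unit vectors [13]. Bounds of a similar trigonometric form hold for a different observable, the spectral peak of a finite Markov network [14]. The new steps here are the exact reconstruction of a steady network from chaotic averages, and the extraction of a dominating cascade from an arbitrary graph.

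Section II sets up the model. Section III reduces every motion to a steady one and computes the maximal efficiency. Section IV proves sharp series and parallel laws, and Sec. V applies them to the assemblies of Ref. [4]. All results are analytical.

## II. Thermodynamic efficiency and entropy generation in networks of Malkus–Lorenz engines

### A. Waterwheel networks and reduced dynamics

Consider $N$ wheels of common radius $r$ and tilt $\alpha$, and put $G=\pi gr\sin\alpha$. Wheel $j$ has inertia $I_j>0$ and brake coefficient $\nu_j>0$. It drains into the lower reservoir at rate $K_j\ge0$ and passes water to wheel $k\neq j$ at rate $c_{kj}\ge0$. As in Ref. [4], transferred water keeps its angular position and potential energy. Each hose feeds the sector $|\theta|<\beta$ uniformly, with $0<\beta<\pi$. Define

$$
L_{jk}=-c_{jk}\quad(j\ne k),\qquad L_{jj}=K_j+\sum_{k\ne j}c_{kj},\qquad\text{so that}\quad L^\top\mathbf 1=K. \tag{1}
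$$

Let $a_j\sin\theta+b_j\cos\theta$ be the first harmonic of the water density on wheel $j$, and let $q_j\ge0$ be the first cosine coefficient of its feed. With $u=b+ia$ and the angular velocities collected in $\Omega=\operatorname{diag}(\omega_j)$, the dynamics is

$$
\dot u=(i\Omega-L)u+q, \tag{2}
$$

$$
I_j\dot\omega_j=-\nu_j\omega_j+Ga_j. \tag{3}
$$

The series pair of Ref. [4] has a single transfer rate $c_{21}$, with $q_2=0$ and, in our notation, $K_1=0$. The diffusive pair has $c_{12}=c_{21}=c$. We allow $\nu_j=\infty$, meaning that wheel $j$ is locked at $\omega_j=0$.

The graph of the network has an edge $k\to j$ when $c_{jk}>0$. Wheel $j$ is an *inlet* if $q_j>0$ and an *outlet* if $K_j>0$. We assume that every wheel can be reached from an inlet and can reach an outlet. Then $-L$ is Hurwitz (all its eigenvalues have negative real part), $L^{-1}$ is entrywise nonnegative, and $m=L^{-1}q$ is strictly positive.

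For $\lambda\in\mathbb R^N$ write

$$
\Lambda=\operatorname{diag}(\lambda_j),\qquad S_\lambda=\tfrac12(\Lambda L+L^\top\Lambda). \tag{4}
$$

A Hurwitz matrix with nonnegative off-diagonal entries has a diagonal Lyapunov function [12, Proposition 1]. We can therefore fix $\lambda^0>0$ with $S_{\lambda^0}$ positive definite, written $S_{\lambda^0}\succ0$. Equation (2) gives

$$
\frac{d}{dt}\,\frac12\sum_j\lambda^0_j|u_j|^2=-a^\top S_{\lambda^0}a-b^\top S_{\lambda^0}b+\sum_j\lambda_j^0q_jb_j .
$$

Thus $u$ is bounded whatever the speeds, and $i\Omega-L$ is Hurwitz for every constant $\Omega$. Under Eq. (3), $\omega$ and $\dot\omega$ are bounded too.

### B. Mean efficiency and entropy generation

A *motion* is a solution of Eq. (2) with continuous speeds of bounded mean square. It is *self-excited* if it also obeys Eq. (3).

Brackets denote time averages over $[0,\tau]$, taken along a sequence $\tau\to\infty$ on which all the averages used converge. Every sequence has such a subsequence, so no ergodic hypothesis is needed. Set

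$$
B=\langle b\rangle,\qquad p_j=\langle\omega_ja_j\rangle,\qquad X_{jk}=\langle\operatorname{Re}\bar u_ju_k\rangle,\qquad C=X-BB^\top .
$$

The matrix $C$ is the Gram matrix of the functions $u_j-B_j$. Hence $C\succeq0$ and $C_{jj}\ge\langle a_j^2\rangle$. Averaging the derivatives of $b_j$ and $|u_j|^2$ yields

$$
p=q-LB,\qquad (LX)_{jj}=q_jB_j,\qquad\text{and hence}\qquad (LC)_{jj}=B_jp_j. \tag{5}
$$

Wheel $j$ delivers mean power $Gp_j$ and stores potential energy $G(2b_{0j}+b_j)$. The zeroth harmonics $b_{0j}$ relax to constants that do not depend on the speeds. The mean power carried by every edge and drain is therefore determined by $B$.

The hoses supply the power $GQ/\chi$ [3,4], where

$$
Q=\sum_jq_j,\qquad \chi=\frac{\sin\beta}{\beta+\sin\beta}.
$$

The mean efficiency of the network is then

$$
\eta=\chi\,\frac{\mathbf 1^\top p}{Q}=\chi\left(1-\frac{K^\top B}{Q}\right). \tag{6}
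$$

An isolated wheel in uniform rotation has $\eta=\chi(1-1/\rho)$, with Rayleigh number $\rho=Gq/(\nu K^2)$. We call $\chi$ the *single-wheel limit*.

For self-excited motion, we multiply Eq. (3) by $\omega_j$, and separately square $Ga_j=\nu_j\omega_j+I_j\dot\omega_j$. Averaging gives

$$
Gp_j=\nu_j\langle\omega_j^2\rangle,\qquad G^2\langle a_j^2\rangle=\nu_j^2\langle\omega_j^2\rangle+I_j^2\langle\dot\omega_j^2\rangle. \tag{7}
$$

Consequently

$$
0\le p_j\le\gamma_jC_{jj},\qquad \gamma_j=G/\nu_j. \tag{8}
$$

At ambient temperature $T$, the brakes generate entropy at the mean rate $\sum_j\nu_j\langle\omega_j^2\rangle/T=\eta\,GQ/(\chi T)$. Every bound on $\eta$ below is thus also a bound on frictional entropy generation.

## III. Coupled dissipative structures: the equivalent steady network

### A. Reduction to uniform rotation

The balances (5) are necessary conditions on the averages. We first show that they are also sufficient to build a steady state.

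**Lemma 1.** *Let $B\in\mathbb R^N$ and $p=q-LB$. Let $C\succeq0$ be real, with $(LC)_{jj}=B_jp_j$ for all $j$. Suppose that $p_j=0$ whenever $C_{jj}=0$. Then there are $a^*,\omega^*\in\mathbb R^N$ such that*

$$
a_j^*\ge\sqrt{C_{jj}},\qquad \omega_j^*a_j^*=p_j,\qquad (L-i\Omega^*)(B+ia^*)=q,
$$

*with $\omega_j^*=0$ whenever $p_j=0$.*

*Proof.* Put $A_j=\sqrt{C_{jj}}$. Since $C_{kj}\le A_kA_j$ and the off-diagonal entries of $L$ are nonpositive,

$$
A_j(LA)_j\le(LC)_{jj}=B_jp_j .
$$

So $A$ belongs to the closed set

$$
\mathcal A=\{v\in\mathbb R^N:\ v_j\ge A_j\ \text{ and }\ v_j(Lv)_j\le B_jp_j\ \text{ for all }j\}.
$$

This set is bounded, because its elements satisfy $v^\top S_{\lambda^0}v\le\sum_j\lambda_j^0B_jp_j$. Let $a^*$ maximize $\sum_jv_j$ on $\mathcal A$.

Increasing $v_j$ cannot increase $v_k(Lv)_k$ for $k\ne j$. If the $j$th quadratic constraint were strict at $a^*$, we could therefore increase $a_j^*$ within $\mathcal A$. Hence $a_j^*(La^*)_j=B_jp_j$ for every $j$.

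If $a_j^*>0$, set $\omega_j^*=p_j/a_j^*$. Then $(La^*)_j=\omega_j^*B_j$.

If $a_j^*=0$, then $C_{jj}=0$ and $p_j=0$, and we set $\omega_j^*=0$. In this case $(La^*)_j\le0$. Were this inequality strict, raising $a_j^*$ to a small $\epsilon>0$ would give $\epsilon[(La^*)_j+L_{jj}\epsilon]<0=B_jp_j$, contradicting maximality. So again $(La^*)_j=\omega_j^*B_j$.

We have obtained $LB+\Omega^*a^*=q$ and $La^*=\Omega^*B$. These are the real and imaginary parts of the required equation. ∎

**Theorem 1 (steady equivalent).** *For every motion there are constant speeds $\omega_j^*$, with $|\omega_j^*|\le\langle\omega_j^2\rangle^{1/2}$, whose steady state has the same $B$ and $p$. It therefore has the same mean power at every wheel, edge and drain.*

*If the motion is self-excited, then all $\omega_j^*\ge0$, and this state is an equilibrium of Eqs. (2)–(3) with modified brakes $\nu_j^*$. Wheels with $p_j=0$ are locked, and the others satisfy*

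$$
\nu_j^*\ \ge\ \nu_j+\frac{I_j^2\langle\dot\omega_j^2\rangle}{\nu_j\langle\omega_j^2\rangle}. \tag{9}
$$

*Proof.* By Cauchy–Schwarz, $|p_j|\le\langle\omega_j^2\rangle^{1/2}\sqrt{C_{jj}}$. Together with Eq. (5), this verifies the hypotheses of Lemma 1. For $p_j\neq0$ it also gives $|\omega_j^*|=|p_j|/a_j^*\le\langle\omega_j^2\rangle^{1/2}$.

For self-excited motion $p_j\ge0$, so $\omega_j^*\ge0$. When $p_j>0$, the torques balance for

$$
\nu_j^*=\frac{Ga_j^*}{\omega_j^*}=\frac{G(a_j^*)^2}{p_j}\ge\frac{G^2\langle a_j^2\rangle}{\nu_j\langle\omega_j^2\rangle}.
$$

The second identity in Eq. (7) now gives Eq. (9). ∎

As far as mean energy flows are concerned, chaos therefore acts exactly as additional friction. The addition is strictly positive at every wheel with nonzero mean square acceleration.

The theorem also supplies a reduction of the kind sought in Ref. [4]. On any graph,

$$
\eta=\chi\left[1-\frac1Q\operatorname{Re}\,K^\top(L-i\Omega^*)^{-1}q\right]. \tag{10}
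$$

This is the response of a linear circuit with admittance matrix $L-i\Omega^*$. Any group of wheels can be eliminated from it by a Schur complement, as in Thévenin's construction. The speeds $\omega^*$ depend on the trajectory, but the next theorem removes that dependence from the optimization problem.

### B. Attainable powers and maximal efficiency

Fix $L$, $q$ and finite brakes $\nu$. Let $\mathcal P$ be the set of vectors $p$ produced by all self-excited motions, for all inertias and all brakes $\nu'_j\in[\nu_j,\infty]$. Let $\mathcal F$ be the set of pairs $(B,X)$ with $X\succeq BB^\top$ that satisfy Eqs. (5) and (8). Write $s_+=\max(s,0)$.

**Theorem 2 (maximal efficiency).** *The set $\mathcal P$ equals $\{q-LB:(B,X)\in\mathcal F\}$. It is compact and convex, and each of its points is produced by an equilibrium with all $\omega_j\ge0$. The largest efficiency on $\mathcal P$ is*

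$$
\eta_{\max}=\frac{\chi}{Q}\,\inf_{\lambda,y}\left[y^\top q+\frac14\,(L^\top y-\Lambda q)^\top S_\lambda^{-1}(L^\top y-\Lambda q)\right], \tag{11}
$$

*where $\lambda,y\in\mathbb R^N$ range over the pairs with $S_\lambda\succ\operatorname{diag}\big(\gamma_j(1-y_j)_+\big)$.*

*Proof.* Every admissible motion gives a point of $\mathcal F$, since stronger brakes only tighten Eq. (8). Conversely, Lemma 1 applies to each point of $\mathcal F$. It produces an equilibrium with brakes $G(a_j^*)^2/p_j\ge GC_{jj}/p_j\ge\nu_j$ where $p_j>0$, and with locked wheels elsewhere.

The set $\mathcal C=\{(B,X):X\succeq BB^\top\}$ is closed and convex. The remaining constraints are affine, except for the convex inequalities $p_j+\gamma_jB_j^2\le\gamma_jX_{jj}$. So $\mathcal F$ is closed and convex. Define the linear function

$$
\Phi=\sum_j\lambda_j^0\,[q_jB_j-(LX)_{jj}]=\sum_j\lambda_j^0q_jB_j-\operatorname{tr}(S_{\lambda^0}X).
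$$

On $\mathcal C$ we have $\operatorname{tr}X\ge|B|^2$. Hence $\Phi$ is bounded above there, and $\mathcal C_0=\mathcal C\cap\{\Phi\ge0\}$ is compact. Since $\mathcal F\subset\mathcal C_0$, the set $\mathcal F$ is compact. It contains the state of rest, $B=m$, $X=mm^\top$.

For multipliers $\mu,\xi\ge0$ and $\lambda\in\mathbb R^N$, let

$$
\mathcal L=\sum_j\Big\{(1+\mu_j)p_j+\xi_j(\gamma_jC_{jj}-p_j)+\lambda_j[q_jB_j-(LX)_{jj}]\Big\}.
$$

This function is continuous, concave in $(B,X)$ and affine in the multipliers. As $\mathcal C_0$ is compact and convex, the minimax theorem [15] gives

$$
\max_{\mathcal F}\mathbf 1^\top p=\max_{\mathcal C_0}\,\inf_{\mu,\xi,\lambda}\mathcal L=\inf_{\mu,\xi,\lambda}\,\max_{\mathcal C_0}\mathcal L .
$$

At $B=\epsilon q$, $X=BB^\top$, with small $\epsilon>0$, we have $\Phi>0$. Lagrange duality under Slater's condition then gives

$$
\max_{\mathcal C_0}\mathcal L=\min_{s\ge0}\,\sup_{\mathcal C}\,(\mathcal L+s\Phi).
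$$

Adding $s\Phi$ only replaces $\lambda$ by $\lambda+s\lambda^0$. We may thus replace $\mathcal C_0$ by $\mathcal C$ under the infimum.

With $y=\mathbf 1+\mu-\xi$,

$$
\mathcal L=y^\top q-(L^\top y-\Lambda q)^\top B-B^\top S_\lambda B-\operatorname{tr}\big[(S_\lambda-\operatorname{diag}(\gamma_j\xi_j))\,C\big].
$$

On $\mathcal C$, the variables $B$ and $C\succeq0$ are independent. The supremum is infinite unless $S_\lambda\succeq\operatorname{diag}(\gamma_j\xi_j)$. Adding $\epsilon\lambda^0$ to $\lambda$ makes this inequality strict and raises the supremum by at most $\epsilon\sup_{\mathcal C}\Phi$. It is therefore enough to consider the strict case.

In that case the best choice is $C=0$, and maximizing over $B$ gives the bracket in Eq. (11). For fixed $y$, the smallest admissible $\xi_j$ is $(1-y_j)_+$. ∎

Every admissible pair $(\lambda,y)$ thus certifies a bound on all trajectories, and the infimum is attained by a uniform rotation or by rest. For $N=1$ the result is $\chi(1-1/\rho)_+$, the classical bound [7,8].

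## IV. Two sharp association laws

### A. Series association law

We now let the rates vary and ask what the graph alone permits. Define the *depth* of a network as the largest number of wheels on a directed path from an inlet to an outlet that repeats no wheel.

**Theorem 3.** *Every motion of a network of depth $n$ satisfies*

$$
\eta\ \le\ \bar\eta_n=\chi\left[1+\cos^{n+1}\!\left(\frac{\pi}{n+1}\right)\right]. \tag{12}
$$

*Fix any graph of depth $n$, with its inlets and outlets, and any finite brakes and inertias. Then $\bar\eta_n$ is the supremum, over the rates and feeds, of the efficiency of linearly stable equilibria. For a cascade of $n\ge2$ wheels the supremum is attained.*

*Proof.* **Step 1: a geometric form of the balances.** Give the real span of $1,u_1,\dots,u_N$ the inner product $(f,h)=\langle\operatorname{Re}\bar fh\rangle$, identifying functions at zero distance. Put $z_0=1$ and $z_j=u_j/m_j$.

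Add a vertex $0$ with an edge to each inlet. Set $f_{j0}=q_j$, and $f_{jk}=c_{jk}m_k$ for wheels $k\ne j$. The equation $Lm=q$ says that $L_{jj}m_j=\sum_{k\neq j}f_{jk}$, where the sum includes $k=0$. Dividing the second identity of Eq. (5) by $m_j$ therefore gives

$$
\sum_{k\ne j}f_{jk}\big[(z_j,z_k)-\|z_j\|^2\big]=0\qquad(1\le j\le N). \tag{13}
$$

Call an edge $k\to j$ *good* if its bracket is nonnegative. On a good edge,

$$
\|z_k\|^2\ge\|z_j\|^2+\|z_k-z_j\|^2 . \tag{14}
$$

**Step 2: every wheel is reached from $0$ by good edges.** Suppose that the set $U$ of wheels not so reached is nonempty. Let $U'$ consist of its members with the largest $\|z_j\|$, and take $j\in U'$.

Any good edge $k\to j$ has $k\in U$. By Eq. (14) and maximality, $z_k=z_j$. Thus $k\in U'$, and the edge contributes zero to Eq. (13). An edge into $j$ that is not good would contribute a strictly negative term, so there is no such edge.

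It follows that no edge enters $U'$ from outside. This is impossible, because every wheel can be reached from $0$.

**Step 3: the bound.** Let $j$ be an outlet with $(z_j,z_0)<0$. Choose a simple path of good edges from $0$ to $j$. It contains $l\le n$ wheels, and by Eq. (14) all its vectors are nonzero.

Let $\phi_1,\dots,\phi_l$ be the angles between consecutive vectors on the path. Since the edges are good, $\phi_s<\pi/2$, and step $s$ multiplies the norm by at most $\cos\phi_s$. Let $\psi<\pi/2$ be the angle between $z_j$ and $-z_0$. The triangle inequality for angles gives $\psi+\sum_s\phi_s\ge\pi$.

Append $n-l$ zero angles, so that there are $n+1$ angles in all. As $\log\cos$ is concave and decreasing on $[0,\pi/2)$,

$$
-(z_j,z_0)\le\cos\psi\prod_s\cos\phi_s\le\cos^{n+1}\!\left(\frac{\pi}{n+1}\right).
$$

The resulting bound on $-(z_j,z_0)$ holds trivially at the other outlets. Finally,

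$$
\frac{K^\top B}{Q}=\sum_j\frac{K_jm_j}{Q}\,(z_j,z_0),
$$

and these weights sum to one by Eq. (1). Equation (6) now gives Eq. (12).

**Step 4: the optimal cascade.** Let $n\ge2$ and $\phi=\pi/(n+1)$. Feed only the first wheel. Let wheel $j$ empty at rate $\kappa_j$ into the next wheel, or into the reservoir if $j=n$, where

$$
\kappa_j^2=\frac{GQ}{\nu_j}\,\cos^j\!\phi\,\sin(j\phi)\cot\phi>0. \tag{15}
$$

Substitution in Eqs. (2)–(3) shows that

$$
\omega_j=\kappa_j\tan\phi,\qquad \kappa_ju_j=Q\cos^j\!\phi\;e^{ij\phi}
$$

is an equilibrium. It has $\kappa_nb_n=-Q\cos^{n+1}\phi$, so it attains Eq. (12).

Its Jacobian is block triangular. For the $j$th block, measure time in units of $1/\kappa_j$ and put

$$
\sigma=\frac{\nu_j}{I_j\kappa_j},\qquad x=\frac{\omega_j}{\kappa_j}=\tan\phi,\qquad \zeta=\frac{\gamma_jb_j}{\kappa_j}=\tan\phi\cot(j\phi)\le1 .
$$

The characteristic polynomial of the block is

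$$
s^3+(2+\sigma)s^2+[1+x^2+\sigma(2-\zeta)]\,s+\sigma(1-\zeta+2x^2).
$$

Its coefficients are positive, and the remaining Routh–Hurwitz condition reads

$$
2(1+x^2)+\sigma^2(2-\zeta)+\sigma(4-\zeta-x^2)>0. \tag{16}
$$

This holds for every $\sigma>0$, because $x^2\le3$ and $\zeta\le1$.

For $n=1$, use the rotating state of a single wheel. The same polynomial applies with $\zeta=1$ and $x^2=\rho-1$. Choose the leak rate so that $\sigma\le2$. Then Eq. (16) holds for all $\rho>1$, and $\eta\to\chi=\bar\eta_1$ as the feed grows.

**Step 5: arbitrary graphs.** Install the cascade of Step 4 on a longest path. Give fixed positive values to all edges and drains leaving wheels off the path. Give the value $\epsilon$ to all remaining rates and feeds of the graph.

At $\epsilon=0$ there is an equilibrium with the off-path wheels empty and at rest. Its Jacobian is block triangular. The diagonal blocks are those of Step 4, the numbers $-\nu_j/I_j$ for off-path wheels, and two copies of $-L_{\rm off}$, where $L_{\rm off}$ is the off-path principal submatrix of $L$.

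The matrix $L_{\rm off}$ does not depend on $\epsilon$. Restricting a diagonal Lyapunov function of the network with $\epsilon>0$ shows that $-L_{\rm off}$ is Hurwitz. By the implicit function theorem, the stable equilibrium persists for small $\epsilon>0$. Its efficiency tends to that of the cascade as $\epsilon\to0$. ∎

The sequence $\bar\eta_n$ is increasing. Among all networks of $N$ wheels, therefore, none outperforms the plain cascade (15), whatever its branching, recycling or time dependence.

### B. Parallel association law

Now suppose that every wheel has its own hose. Without exchange, the averaging law of Ref. [4] keeps the efficiency below $\chi$. The next theorem decides when exchange breaks this limit.

**Theorem 4.** *Let all $q_j>0$, and set $\lambda_j=K_j/q_j$.*

*(i) If $S_\lambda\succeq0$, then every motion has $\eta\le\chi$.*

*(ii) Otherwise there is a vector $v>0$ with $v^\top S_\lambda v<0$. For any such $v$ and all small $\epsilon>0$, the network with brakes $\nu_j=G\epsilon^2v_j^2/q_j$ has an equilibrium with $\eta>\chi$. It is linearly stable when the wheels have a sufficiently large common inertia.*

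*Proof.* (i) Equation (5) gives $K^\top B=\sum_j\lambda_jq_jB_j=\operatorname{tr}(S_\lambda X)\ge0$. Apply Eq. (6).

(ii) The off-diagonal entries of $S_\lambda$ are nonpositive. Taking absolute values of a vector's entries therefore cannot increase the quadratic form. A small perturbation then yields $v>0$ with $v^\top S_\lambda v<0$.

Try the speeds $\omega_j=q_j/(\epsilon w_j)$, with $w$ near $v$. The steady distribution $u=(\mathrm{Id}+i\Omega^{-1}L)^{-1}i\Omega^{-1}q$ is analytic in $(\epsilon,w)$ near $(0,v)$, and

$$
a_j=\epsilon w_j+O(\epsilon^3),\qquad b_j=\epsilon^2\,\frac{w_j(Lw)_j}{q_j}+O(\epsilon^4).
$$

The torque balance $Ga_j=\nu_j\omega_j$ becomes $w_j^2+O(\epsilon^2)=v_j^2$. The implicit function theorem provides a solution $w=v+O(\epsilon^2)$. Hence

$$
K^\top b=\epsilon^2\,v^\top S_\lambda v+O(\epsilon^4)<0,
$$

and $\eta>\chi$.

For stability, fix $\epsilon$ and let the common inertia $I$ grow. We use the standard splitting of the spectrum of a linear system with two time scales [16, Chap. 2]. As $I\to\infty$, $2N$ eigenvalues of the Jacobian tend to those of $i\Omega-L$ and their conjugates, which have negative real parts. The other $N$, multiplied by $I$, tend to those of

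$$
J=G\,\frac{\partial a}{\partial\omega}-\operatorname{diag}(\nu_j),\qquad a(\omega)=\operatorname{Im}(L-i\Omega)^{-1}q .
$$

With $e_k$ the $k$th unit vector,

$$
\frac{\partial u}{\partial\omega_k}=i\,u_k(L-i\Omega)^{-1}e_k=-i\epsilon^2\frac{v_k^2}{q_k}\,e_k+O(\epsilon^3).
$$

Thus $J=-2G\epsilon^2\operatorname{diag}(v_j^2/q_j)+O(\epsilon^3)$, which is Hurwitz for small $\epsilon$. ∎

## V. Application to coupled Lorenz systems

### A. Series coupling

For a narrow hose, $\chi\to1/2$, and Theorem 3 gives the following limits.

| Depth $n$ | 1 | 2 | 3 | 5 | large $n$ |
|---|---|---|---|---|---|
| $\bar\eta_n$ | $1/2$ | $9/16$ | $5/8$ | $91/128$ | $1-\pi^2/(4n)+O(n^{-2})$ |

Reference [4] observed that $n$ stages of a fixed efficiency $\eta_1>0$ would reach $1-(1-\eta_1)^n$, approaching one exponentially fast. Waterwheels cannot maintain a fixed stage efficiency in arbitrarily long cascades. Their best deficit decays only as $1/n$, and for a hose of finite width the limit is $2\chi<1$. The five-wheel ecosystem module sketched in Ref. [4] cannot exceed $91/128$, however its wheels are connected.

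The same paper found numerically a region of maximal efficiency in the plane of the two leak rates. For two identical wheels, Eq. (15) gives a global maximizer:

$$
\kappa_1^2=\frac{GQ}{4\nu},\qquad \kappa_2^2=\frac{GQ}{8\nu},\qquad \eta=\frac98\,\chi .
$$

This equilibrium is stable at every inertia, and no trajectory at any other leak rates does better.

### B. Parallel coupling and synchronization

For the diffusive pair, put $\lambda_j=K_j/q_j$ and compute $\det S_\lambda$. By Theorem 4, suitable brakes give $\eta>\chi$ if and only if

$$
c^2(\lambda_1-\lambda_2)^2>4\lambda_1\lambda_2\,[K_1K_2+c(K_1+K_2)]. \tag{17}
$$

Whenever $\lambda_1\ne\lambda_2$, sufficiently strong diffusion meets this condition.

The effect occurs even for identical wheels. Take $K_1=K_2=\bar K$ and $q_1=4q_2$. Then Eq. (17) reduces to $c>4\bar K$. The vector $v=(2,1)$ gives equal brakes in Theorem 4, and

$$
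v^\top S_\lambda v=\frac{\bar K}{q_2}\left(2\bar K-\frac c2\right)<0 .
$$

With weak brakes and large inertia, this pair has a stable state, with $\omega_1\approx2\omega_2$, that is more efficient than any isolated wheel. The conclusion of Ref. [4] that parallel connection does not raise efficiency therefore fails to extend to unsynchronized diffusive coupling.

When the feeds are also identical, synchronization is optimal. Let $q_j=\bar q$, $K_j=\bar K$, $\nu_j=\bar\nu$ and $c_{jk}=c_{kj}$, on any graph. Put

$$
e=\eta/\chi,\qquad \rho=\frac{G\bar q}{\bar\nu\bar K^2},\qquad \bar B=\frac1N\sum_jB_j .
$$

Summing the second identity of Eq. (5) over $j$ gives

$$
\bar K\Big[N\bar B^2+\sum_j\langle(b_j-\bar B)^2\rangle+\sum_j\langle a_j^2\rangle\Big]+\sum_{j<k}c_{jk}\langle|u_j-u_k|^2\rangle=N\bar q\bar B .
$$

Now use $\bar K\bar B/\bar q=1-e$, and eliminate $\langle a_j^2\rangle$ by Eq. (7). Every self-excited motion then obeys

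$$
e\left(1-\frac1\rho-e\right)=\frac{\bar K^2}{N\bar q^2}\left[\sum_j\langle(b_j-\bar B)^2\rangle+\sum_j\frac{I_j^2}{G^2}\langle\dot\omega_j^2\rangle+\sum_{j<k}\frac{c_{jk}}{\bar K}\langle|u_j-u_k|^2\rangle\right]. \tag{18}
$$

For $\rho>1$ it follows that $\eta\le\chi(1-1/\rho)$, with equality for synchronized uniform rotation. The three nonnegative terms on the right are the exact costs of variation in the cosine harmonic, of acceleration, and of desynchronization.

## VI. Conclusion and discussion

The efficiency of a waterwheel network can be bounded sharply without knowing its attractors. Every motion has a steady equivalent. For given rates and minimal brakes, the best efficiency is given by Eq. (11). When the rates are free, the only feature of the graph that matters is its depth, and the limit is Eq. (12). These results answer the questions of Ref. [4] on reduction and topological bounds for all waterwheel networks, including those that cannot be built by series and parallel steps.

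The results have definite limits. They use the rigid rotation and constant transfer rates of the waterwheel model, and they are not claims about arbitrary engines. Equation (11) is exact when the brakes may be tightened. If the brakes must equal $\nu$, it is an upper bound that need not be attained. The equilibria of Theorems 1 and 2 may be unstable, and the stability established in Theorems 3 and 4 is local. Which attractor a given network selects from typical initial conditions remains open.
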